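\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\hmix}{h$^{\mathrm{mix}}$}
\newcommand{\hecc}{h$^{\mathrm{ecc}}$}
\newcommand{\hc}{h$^{\mathrm{coars}}$}
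\newcommand{\Tmix}{\textup{(T1$^{\mathrm{mix}}$)}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\cl}[1]{\overline{#1}}

\title[Hensel minimality: the equivalence theorem]{Hensel minimality: A short proof of the equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers, Halupczok, Rideau-Kikuchi and Vermeulen proved that four definitions of $1$-h-minimality agree for valued fields of characteristic zero and arbitrary residue characteristic. We give a short, self-contained proof of their theorem. It rests on three properties of a saturated model: a description of the types of single elements, the exchange property, and an inequality resembling the Schwarz lemma. The same proof shows that $1$-h-minimality implies $\omega$-h-minimality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

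\subsection{}
Hensel minimality is a counterpart of o-minimality for valued fields, introduced in equicharacteristic zero by Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR}. It asks that membership of a point $x$ in a definable subset of the field be decided by the leading terms of finitely many differences $x-a$, with control over the parameters defining the points $a$. Allowing $\ell$ parameters from a higher leading term structure $\RV_\lambda$ gives $\ell$-h-minimality, for $0\le\ell\le\omega$.

In mixed characteristic, one can allow the loss of an integer factor in the definition, or pass to the finest coarsening of the valuation with residue characteristic zero, or pass to all such coarsenings, or impose geometric conditions (T1,T2) on definable functions. The main theorem of Cluckers, Halupczok, Rideau-Kikuchi and Vermeulen \cite{CHRV} says that for $\ell=1$ these four choices lead to the same notion. Their Taylor approximation, cell decomposition and point counting results are built on it.

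The proof in \cite[Sections 2.3--2.7]{CHRV} has two long steps. The first obtains an approximate valuative Jacobian property by trapping images of balls between balls of comparable radii, preparing domains and ranges in turn. The second transfers this property to a coarsening, by induction on the number of coarse parameters, and then invokes the equicharacteristic criterion \cite[Theorem 2.9.1]{CHR}. The closest later work is by Vermeulen \cite{Verm}, who gives a geometric criterion and a coarsening theorem for every $\ell\ge1$, building on the one-variable theory of \cite{CHR}. He also prepares sets defined with more than $\ell$ parameters from $\RV_\lambda$, with a loss of precision.

Here we replace both steps by short arguments about points in a saturated model. The key is the inequality
\[
\frac{|f(x)-f(x')|}{|f(x)|}\le\frac{|x-x'|}{|x-a|},
\]
which holds, up to an integer factor, for a definable function $f$, nearby points $x,x'$, and some $a$ algebraic over the parameters. It follows in a few lines from the definition of $1$-h-minimality, and also from (T1,T2). For the first step, we add one parameter so that $x$ has a nearest algebraic point; the inequality for $f$ and for its inverse then determines the size of the difference quotients of $f$. For the second step, a form of curve selection turns all the coarse parameters at once into functions of $x$, and the inequality shows that these functions are constant on the relevant ball.

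The second argument does not depend on the number of parameters, so we obtain the theorem for every $\ell\ge1$. In particular, $1$-h-minimality implies $\omega$-h-minimality, which to our knowledge is new. This applies for instance to power-bounded $T$-convex valued fields, shown to be $1$-h-minimal in \cite{CHR}.

\subsection{}
The result is Theorem \ref{thm:main}. It includes a fifth equivalent condition, called (P,E,S). After some preliminaries, Sections \ref{sec:mix}--\ref{sec:ecc} lead from the definitions of \cite{CHRV} to (P,E,S), and Sections \ref{sec:jac}--\ref{sec:curve} lead back. We close with a question about $\ell=0$.

No result on Hensel minimality is assumed. We use only basic model theory, as in \cite{TZ}: compactness, back-and-forth, and the existence of $\kappa$-saturated, strongly $\aleph_0$-homogeneous elementary extensions. Several of the auxiliary arguments are adapted from \cite{CHR,CHRV}; they are given in full and credited where they occur.

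\section{Equivalence of the notions of Hensel minimality}

Throughout, $\cT$ is a possibly incomplete theory of non-trivially valued fields of characteristic zero, in a one-sorted language $\cL\supset\{+,\cdot,\cO_K\}$. Definability, types and algebraic closure refer to $\cL$ unless another language is named.

\subsection{Basic terminology}
Let $K\models\cT$. The valuation $|\cdot|\colon K\to\Gamma_K=\Gamma_K^\times\cup\{0\}$ is written multiplicatively. For $\lambda\le1$ in $\Gamma_K^\times$, let $\rv_\lambda\colon K\to\RV_\lambda$ be the quotient map determined by
\[
\rv_\lambda(x)=\rv_\lambda(x')\iff x=x'\ \text{ or }\ |x-x'|<\lambda|x|.
\]
Elements of $\RV_\lambda$ are used as imaginary parameters. Let $C\subset K$ be finite and non-empty. The fibers of $x\mapsto(\rv_\lambda(x-a))_{a\in C}$ on $K\setminus C$ are open balls, called the balls \emph{$\lambda$-next to $C$}. The set $C$ \emph{$\lambda$-prepares} $X\subset K$ if each of these balls lies in $X$ or in its complement.

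For a coarsening $|\cdot|_c$ of the valuation, $\cL_c$ is $\cL$ with a predicate for its valuation ring. We write $\Gamma_c$ for its set of values and $\rv^c_\lambda\colon K\to\RV^c_\lambda$ for its leading term maps. The finest coarsening of residue characteristic zero has valuation ring $\cO_K[\QQ]$. It is denoted by $|\cdot|_\ecc$ in \cite{CHRV}, and we abbreviate it to $\nm{\cdot}$. Thus
\begin{equation}\label{eq:ecc}
\nm{x}<\nm{y}\iff |x|<|ny|\text{ for all integers }n\ge1.
\end{equation}
In residue characteristic zero, $\nm{\cdot}$ is just $|\cdot|$.

Fix a cardinal $\kappa>|\cL|+\aleph_0$; \emph{saturated} will mean $\kappa$-saturated. We write unions of parameter sets by juxtaposition, and for finite $A\subset K$ we put
\[
\cl A:=\acl(A)\cap K,\qquad R:=\bigcup_{n\ge1}\RV_{|n|}.
\]
The subfield $\cl A$ has cardinality less than $\kappa$ and is the directed union of the finite $A$-definable subsets of $K$. Every element of $\Gamma_K$ is definable over $R$, and any finite subset of $R$ is definable over a single $\RV_{|n|}$.

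Write $x\sim_Ax'$ if $\rv_{|n|}(x-a)=\rv_{|n|}(x'-a)$ for all $a\in\cl A$ and $n\ge1$, and let $[x]_A$ be the class of $x$ under this equivalence relation. For $x\ne x'$ we have
\[
x\sim_Ax'\iff \nm{x-x'}<\nm{x-a}\text{ for all }a\in\cl A.
\]

\begin{remark}\label{rem:chain}
The class $[x]_A$ is the intersection of the sets
\[
\{u\in K\mid\rv_{|n|}(u-a)=\rv_{|n|}(x-a)\}\qquad(a\in\cl A,\ n\ge1).
\]
Each of them is an open ball around $x$, or $\{x\}$ when $a=x$, so they form a chain. Hence in a saturated structure, a definable set containing $[x]_A$ contains one of them.
\end{remark}

\subsection{Equivalent definitions}
The next two definitions are those of \cite[Section 2.2]{CHRV}.

\begin{defn}
Let $0\le\ell\le\omega$.
\begin{enumerate}
\item $\cT$ is \emph{$\ell$-\hmix-minimal} if the following holds in all models $K$. Whenever $X\subset K$ is definable over $A\subset K$, some $\RV_{|n|}$, and at most $\ell$ elements of some $\RV_\lambda$, there are a finite $A$-definable $C\subset K$ and an integer $m\ge1$ such that $C$ $|m|\lambda$-prepares $X$. In equicharacteristic zero, where $|m|=|n|=1$, this is called \emph{$\ell$-h-minimality}.
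\item $\cT$ is \emph{$\ell$-\hc-minimal} if for all models $K$ and all non-trivial valuations $|\cdot|_c$ of residue characteristic zero that coarsen $|\cdot|$, the $\cL_c$-theory of $K$ is $\ell$-h-minimal with respect to $|\cdot|_c$.
\item $\cT$ is \emph{$\ell$-\hecc-minimal} if the same is required only of $|\cdot|_c=\nm{\cdot}$, in the models where this valuation is non-trivial.
\end{enumerate}
\end{defn}

\begin{defn}
$\cT$ satisfies \emph{(T1,T2)} if in all models $K$, for all $n\ge1$ and $E\subset K\cup\RV_{|n|}$, every $E$-definable $f\colon K\to K$ has these two properties:
\begin{itemize}
\item[\Tmix] There are a finite $E$-definable $C\subset K$, an integer $m\ge1$, and for each ball $B$ $|m|$-next to $C$ an element $\mu_B\in\Gamma_K$, such that
\[
|m|\,\mu_B\,|x-x'|\le|f(x)-f(x')|\le|m|^{-1}\mu_B\,|x-x'|\qquad(x,x'\in B).
\]
\item[(T2)] Only finitely many fibers of $f$ are infinite.
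\end{itemize}
\end{defn}

We compare them through the following properties. The letters stand for preparation, exchange and Schwarz.

\begin{defn}
$\cT$ satisfies \emph{(P,E,S)} if the following hold in all saturated models $K$, for all finite $A\subset K$ and all $x,x',y\in K$.
\begin{itemize}
\item[(P)] If $x\sim_Ax'$, then $x$ and $x'$ have the same type over $AR$.
\item[(E)] If $y\in\cl{Ax}\setminus\cl A$, then $x\in\cl{Ay}$.
\item[(S)] If $x\sim_Ax'$ and $f\colon K\to K$ is $AR$-definable, then for some $a\in\cl A$,
\[
\nm{f(x)-f(x')}\cdot\nm{x-a}\le\nm{f(x)}\cdot\nm{x-x'}.
\]
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
For $1\le\ell\le\omega$, the following conditions on $\cT$ are equivalent.
\begin{enumerate}
\item $\cT$ is $\ell$-\hecc-minimal.
\item $\cT$ is $\ell$-\hmix-minimal.
\item $\cT$ satisfies \textup{(T1,T2)}.
\item $\cT$ is $\ell$-\hc-minimal.
\item $\cT$ satisfies \textup{(P,E,S)}.
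\end{enumerate}
In particular, none of them depends on $\ell$.
\end{thm}

For $\ell=1$, the equivalence of (1)--(4) is \cite[Theorem 2.2.8]{CHRV}, cited in \cite{CHR,Verm} under the number 2.2.7. The proof is assembled in Section \ref{sec:proof}.

\begin{remark}\label{rem:sat}
To verify any of (1)--(4), we may take the parameter sets finite and replace the model by an elementary extension (in $\cL_c$ when a coarsening is involved). Indeed, a finite set defined over the original model lies in that model, and the required conclusions pass down to it. We do so without further comment.
\end{remark}

\subsection{Algebraic closure and definable functions}
Parameters from $R$ let us work with functions instead of finite sets. The averaging argument below comes from \cite[Lemma 2.5.3]{CHR} and \cite[Lemma 2.3.1]{CHRV}.

\begin{lem}\label{lem:dcl}
In any model $K$, we have $\cl A\subset\dcl(AR)$ for all finite $A\subset K$. Hence every element of $\cl{Ax}$ equals $f(x)$ for some $AR$-definable $f\colon K\to K$.
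\end{lem}

\begin{proof}
Let $y\in\cl A$. The realizations $y_1,\dots,y_k$ of $\tp(y/AR)$ form a finite $AR$-definable set, so their mean $b$ is $AR$-definable. Therefore $\rv_{|k|}(y_i-b)=\rv_{|k|}(y-b)$ for all $i$. If $y\ne b$, then $|y_i-y|<|k(y-b)|$ for all $i$, which contradicts $\sum_i(y_i-y)=k(b-y)$. So $y=b$.
\end{proof}

\begin{lem}\label{lem:P}
Let $K$ be a saturated model in which \textup{(P)} holds, let $A\subset K$ be finite, and let $X\subset K$ and $f\colon K\to K$ be $AR$-definable.
\begin{enumerate}
\item $X$ contains an open ball around each point of $X\setminus\cl A$.
\item $f(x)\in\cl{Ax}$ for all $x\in K$.
\item If $x\sim_Ax'$, then $f(x)\sim_Af(x')$. In particular, $\rv_{|n|}(f(x))=\rv_{|n|}(f(x'))$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (P) and Remark \ref{rem:chain}. For (2), apply (1) over $Ax$ to the set $\{f(x)\}$. For (3), let $a\in\cl A$. The fibers of $u\mapsto\rv_{|n|}(f(u)-a)$ are $AR$-definable by Lemma \ref{lem:dcl}, so by (P), $x$ and $x'$ lie in the same fiber.
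\end{proof}

\subsection{Consequences of \texorpdfstring{$1$-\hmix}{1-h-mix}-minimality}\label{sec:mix}
In equicharacteristic zero, exchange is known from \cite[Lemma 5.3.5]{CHR}. Our argument for it is a pointwise form of the one for \cite[Lemma 2.8.1]{CHR}.

\begin{prop}\label{prop:mix}
If $\cT$ is $1$-\hmix-minimal, then it satisfies \textup{(P,E,S)}.
\end{prop}

\begin{proof}
(P) An $AR$-definable subset of $K$ is $|m|$-prepared by a finite subset of $\cl A$ for some $m$, so it is a union of $\sim_A$-classes.

(E) Suppose that $y\in\cl{Ax}$ and $x\notin\cl{Ay}$; we show that $y\in\cl A$. Take an $\cL(A)$-formula $\phi$ such that $\phi(x,K)$ is finite and contains $y$. By Lemma \ref{lem:P}(1), $\phi(K,y)$ contains an open ball around $x$. As $x\ne0$, it contains $\rv_\lambda^{-1}(\xi)$, where $\xi=\rv_\lambda(x)$ and $\lambda$ is small enough. The set
\[
Y:=\{v\in K\mid\phi(u,v)\text{ holds for all }u\in\rv_\lambda^{-1}(\xi)\}
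\]
contains $y$, is contained in $\phi(x,K)$, and is $AR\xi$-definable. So it is $|m|\lambda$-prepared by a finite $C\subset\cl A$ for some $m$. Since $Y$ is finite and balls are infinite, $y\in Y\subset C$.

(S) We may assume that $f(x)\ne f(x')$. By Lemma \ref{lem:P}(3), $f(x)\ne0$ and $\lambda:=|f(x)-f(x')|/|f(x)|<1$. The set
\[
\{u\in K\mid\rv_\lambda(f(u))=\rv_\lambda(f(x))\}
\]
is definable over $AR$ and one element of $\RV_\lambda$, so it is $|m|\lambda$-prepared by a finite $C\subset\cl A$ for some $m$. It contains $x$ but not $x'$. Hence $|m|\lambda|x-a|\le|x-x'|$ for some $a\in C$, and (S) follows because $\nm{m}=1$.
\end{proof}

\subsection{Consequences of (T1,T2)}
We remove parameters from $R$ by means of symmetric functions, as in \cite[Lemma 2.9.4]{CHR}.

\begin{prop}\label{prop:T}
If $\cT$ satisfies \textup{(T1,T2)}, then it satisfies \textup{(P,E,S)}.
\end{prop}

\begin{proof}
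Let $K$ be saturated. We first show that for all finite $A\subset K$,
\begin{equation}\label{eq:acl}
\acl(AR)\cap K=\cl A.
\end{equation}
By induction, it suffices to prove $\acl(E\xi)\cap K\subset\acl(E)$ for finite $E\subset K\cup\RV_{|n|}$ and non-zero $\xi\in\RV_{|n|}$. Any $d\in\dcl(E\xi)\cap K$ equals $g(\xi)$ for an $E$-definable $g\colon\RV_{|n|}\to K$. The function $g\circ\rv_{|n|}$ has an infinite fiber over $d$, and hence over every realization of $\tp(d/E)$. By (T2) and saturation, $d\in\acl(E)$. This applies to the coefficients of $\prod_{y\in Y}(T-y)$ for any finite $E\xi$-definable $Y\subset K$, so $Y\subset\acl(E)$. This proves \eqref{eq:acl}.

Now let $f$ be $AR$-definable and $x\notin\cl A$. The set $C$ given by \Tmix{} lies in $\cl A$ by \eqref{eq:acl}, so $[x]_A$ lies in one ball $|m|$-next to $C$. Thus there is a $\mu\in\Gamma_\ecc$ with
\begin{equation}\label{eq:slope}
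\nm{f(x)-f(u)}=\mu\nm{x-u}\qquad\text{for all }u\in[x]_A.
\end{equation}
In (P) and (S) we may assume $x\ne x'$, so that indeed $x\notin\cl A$.

(P) Let $f$ be the characteristic function of an $AR$-definable set. It is not injective on any ball, so all $\mu_B$ in \Tmix{} vanish. Hence $\mu=0$ and $f(x)=f(x')$.

(E) Write $y=f(x)$ by Lemma \ref{lem:dcl}. By \eqref{eq:acl}, $y$ is not algebraic over the finitely many parameters defining $f$, so its type over them has infinitely many realizations. By (T2), $f^{-1}(y)$ is therefore finite. So $x\in\acl(AyR)\cap K=\cl{Ay}$.

(S) We may assume that $f(x)\ne f(x')$. Then $\mu\ne0$, and $f(x)\ne0$ by Lemma \ref{lem:P}(3). Choose $u$ with $\mu\nm{x-u}=\nm{f(x)}$. If $u\sim_Ax$, then \eqref{eq:slope} gives $\nm{f(x)-f(u)}=\nm{f(x)}$, contradicting Lemma \ref{lem:P}(3). So some $a\in\cl A$ satisfies $\nm{x-a}\le\nm{x-u}$, that is, $\mu\nm{x-a}\le\nm{f(x)}$. Multiplying by $\nm{x-x'}$ gives (S).
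\end{proof}

\subsection{Consequences of \texorpdfstring{$\ell$-\hecc}{l-h-ecc}-minimality}\label{sec:ecc}
For this implication we keep the compactness argument of \cite[Section 2.5]{CHRV}.

\begin{prop}\label{prop:ecc}
If $\cT$ is $\ell$-\hecc-minimal, then it is $\ell$-\hmix-minimal.
\end{prop}

\begin{proof}
Let $K$ be saturated and strongly $\aleph_0$-homogeneous as an $\cL$-structure. Then $\nm{\cdot}$ is non-trivial, by \eqref{eq:ecc} and saturation. Let $X\subset K$ be definable over a finite $A\subset K$, over $\RV_{|n|}$, and over at most $\ell$ elements of $\RV_\lambda$. Let $\lambda'$ be the image of $\lambda$ in $\Gamma_\ecc$. Since $\RV_{|n|}$ and $\Gamma_K$ are quotients of $\RV^\ecc_1$, and $\RV_\lambda$ is a quotient of $\RV^\ecc_{\lambda'}$, we can lift the parameters. So, with respect to $\nm{\cdot}$, the set $X$ is $\lambda'$-prepared by a finite $\cL_\ecc(A)$-definable set $C$.

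Every $\cL(A)$-automorphism of $K$ preserves $\cO_K[\QQ]$, and hence $C$. By homogeneity and saturation, $C\subset\cl A$, so after enlarging $C$ we may assume that it is $\cL(A)$-definable. By \eqref{eq:ecc}, there are no $x\in X$ and $x'\notin X$ with $|x-x'|<|m|\lambda|x-a|$ for all $a\in C$ and all $m\ge1$. By saturation, there are already none for a single $m$. Then $C$ $|m|\lambda$-prepares $X$.
\end{proof}

\subsection{The valuative Jacobian property}\label{sec:jac}
In this subsection, $\cT$ satisfies (P,E,S), $K$ is a saturated model, and $A\subset K$ is finite. A point need not have a nearest element in $\cl A$. One additional parameter repairs this.

\begin{lem}[Nearest points]\label{lem:near}
Let $x',x''\in[x]_A\setminus\{x\}$. There is a finite $A'\supset A$ in $K$ such that $x',x''\in[x]_{A'}$ and $\min_{a\in\cl{A'}}\nm{x-a}$ exists.
\end{lem}

\begin{proof}
Suppose that $\{\nm{x-a}\mid a\in\cl A\}$ has no least element. We claim that there is an $e\in K$ such that for all $a\in\cl A$ and $b\in\cl{Ax}$,
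\[
\max(\nm{x-x'},\nm{x-x''})<\nm{e}<\nm{x-a}\qquad\text{and}\qquad\nm{e}\ne\nm{b}.
\]
By \eqref{eq:ecc}, these conditions form a partial $\cL$-type; the last one says that for each $n$, either $|e|<|nb|$ or $|b|<|ne|$. Any finitely many of them are satisfied by some $e\in x-\cl A$, since below each value $\nm{x-a}$ there are infinitely many others. So the claim follows by saturation.

Put $z:=x+e$ and $A':=Az$. Then $z\sim_Ax$. Every element of $\cl{A'}$ has the form $h(z)$ with $h$ $AR$-definable, and Lemma \ref{lem:P} gives $\nm{h(z)}=\nm{h(x)}$ and $h(x)\in\cl{Ax}$. Hence no element of $\cl{A'}$ has value $\nm{e}$. For $a\in\cl{A'}$ it follows that
\[
\nm{x-a}=\nm{(z-a)-e}=\max(\nm{z-a},\nm{e})\ge\nm{e},
\]
with equality for $a=z$. This proves both assertions.
\end{proof}

As in \cite[Lemma 2.8.5]{CHR}, we now obtain opposite inequalities from a function and from its inverse.

\begin{lem}\label{lem:jac}
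Let $f\colon K\to K$ be $AR$-definable, and put
\[
q(x,x'):=\frac{f(x)-f(x')}{x-x'}.
\]
Then $\nm{q}$ is constant on the pairs of distinct points of each $\sim_A$-class.
\end{lem}

\begin{proof}
Since $q$ is symmetric, it suffices to prove $\nm{q(x,x')}=\nm{q(x,x'')}$ for $x',x''\in[x]_A\setminus\{x\}$. By Lemma \ref{lem:near}, we may assume that $\rho:=\min_{a\in\cl A}\nm{x-a}$ exists, say $\rho=\nm{x-a_0}$ with $a_0\in\cl A$. Note that $\rho\ne0$.

Put $y:=f(x)$. If $y\in\cl A$, then $[y]_A=\{y\}$, so $f$ is constant on $[x]_A$ by Lemma \ref{lem:P}(3) and we are done. Otherwise $y\in\cl{Ax}\setminus\cl A$, so by (E) and Lemma \ref{lem:dcl}, $x=g(y)$ for an $AR$-definable $g$. Put $y':=f(x')$. By (P) we have $g(y')=x'$, so $y'\ne y$; and $y'\sim_Ay$ by Lemma \ref{lem:P}(3).

For \emph{every} $b\in\cl A$, property (S) for $f-b$ at $x,x'$ gives
\[
\nm{y-y'}\cdot\rho\le\nm{y-b}\cdot\nm{x-x'}.
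\]
Property (S) for $g-a_0$ at $y,y'$ gives the reverse inequality for \emph{some} $b\in\cl A$. Therefore
\[
\nm{q(x,x')}=\rho^{-1}\min_{b\in\cl A}\nm{y-b}.
\]
The same formula holds for $x''$.
\end{proof}

\begin{prop}\label{prop:jac}
If $\cT$ satisfies \textup{(P,E,S)}, then it satisfies \textup{(T1,T2)}.
\end{prop}

\begin{proof}
Let $f$ and $q$ be as in Lemma \ref{lem:jac}. We claim that there are a finite $A$-definable $C$ and an $m\ge1$ such that $|m\,q(x,x')|\le|q(u,u')|$ whenever $x\ne x'$ and $u\ne u'$ all lie in one ball $|m|$-next to $C$. A counterexample for $(C,m)$ remains one if $C$ is replaced by a non-empty subset and $m$ by a divisor. So if the claim fails, saturation gives a single counterexample for all $(C,m)$. Its points lie in one $\sim_A$-class, and $\nm{q(u,u')}<\nm{q(x,x')}$ by \eqref{eq:ecc}. This contradicts Lemma \ref{lem:jac}. Now \Tmix{} holds with $\mu_B:=|q(u,u')|$ for any distinct $u,u'\in B$.

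For (T2), let $Y$ be the set of $y$ with $f^{-1}(y)$ infinite. For $y\in Y$, saturation gives an $x\in f^{-1}(y)\setminus\cl{Ay}$. Then $y\in\cl A$ by Lemma \ref{lem:P}(2) and (E), and $f^{-1}(y)$ contains a ball by Lemma \ref{lem:P}(1). Thus $Y$ is the set of $y$ whose fiber contains a ball, which is definable, and $Y\subset\cl A$. By saturation, $Y$ is finite.
\end{proof}

\subsection{Resplendency}
In this subsection and the next, $\cT$ satisfies (P,E,S), and $K$ is a model with a non-trivial coarsening $|\cdot|_c$ of residue characteristic zero, saturated as an $\cL_c$-structure. The notations $\cl A$ and $\sim_A$ keep their meaning from $\cL$. Since $|\cdot|_c$ coarsens $\nm{\cdot}$, weak inequalities pass from $\nm{\cdot}$ to $|\cdot|_c$, and strict ones pass from $|\cdot|_c$ to $\nm{\cdot}$. Every element of $\Gamma_c$ is $\cL_c(R)$-definable.

We need to know that (P) persists in $\cL_c$. This is a special case of the resplendency of \cite[Section 4.1]{CHR} and \cite[Section 2.6]{CHRV}, and we condense the back-and-forth argument given there.

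\begin{lem}\label{lem:resp}
For finite $A\subset K$, every $\cL_c(AR)$-definable subset of $K$ is a union of $\sim_A$-classes.
\end{lem}

\begin{proof}
Write $\equiv_E$ for equality of $\cL$-types over $E$. We show that $\equiv_R$, on finite tuples from $K$, has the back-and-forth property. Let $a\equiv_Ra'$ and $z\in K$. By Lemma \ref{lem:dcl}, there is an $R_0\subset R$ of cardinality less than $\kappa$ such that $\cl a\subset\dcl(aR_0)$ and $\rv_{|n|}(z-b)\in R_0$ for all $b\in\cl a$ and all $n$. Every realization of $\tp(z/aR_0)$ then lies in $[z]_a$. By saturation, choose $z'$ with $a'z'\equiv_{R_0}az$. Given a finite $r\subset R$, choose also $z''$ with $az''\equiv_{R_0r}a'z'$. Then $z''\in[z]_a$, so (P) gives $az\equiv_raz''\equiv_ra'z'$. As $r$ was arbitrary, $az\equiv_Ra'z'$.

Regard each element of $R$ as a predicate for its fiber in $K$. The relation $\equiv_R$ preserves the atomic formulas of $\cL_c$ expanded by these predicates, because the valuation ring of $|\cdot|_c$ is a union of fibers of $\rv_1$. By back-and-forth, it preserves all $\cL_c(R)$-formulas. Finally, $x\sim_Ax'$ implies $Ax\equiv_RAx'$ by (P).
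\end{proof}

\subsection{Curve selection and coarsenings}\label{sec:curve}
The next lemma chooses a point of a definable set as a function of $x$. It may add parameters, but it creates no algebraic points near $x$. Lifting leading terms to field elements in a controlled way is also the idea behind the resolutions of Hrushovski and Kazhdan \cite{HK}. We use the lemma in the way that curve selection is classically used to prove \L ojasiewicz inequalities, namely to reduce to one variable.

\begin{lem}[Curve selection]\label{lem:curve}
Let $A\subset K$ be finite, and let $D=\{u\in K\mid|u-x|_c\le\rho\}$ be a ball disjoint from $\cl A$. Let $Z\subset K^k$ be non-empty and $\cL_c(AxR)$-definable. Then there is a finite $A'\supset A$ in $K$ such that $D$ is disjoint from $\cl{A'}$ and $Z$ has a point with all coordinates in $\cl{A'x}$.
\end{lem}

\begin{proof}
Suppose first that $k=1$, and pick $z\in Z$. By Lemma \ref{lem:resp}, $Z$ contains $[z]_{Ax}$. By Remark \ref{rem:chain}, there are $b\in\cl{Ax}$ and $n\ge1$ such that, with $t:=z-b$,
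\[
b+w\in Z\qquad\text{whenever }\rv_{|n|}(w)=\rv_{|n|}(t).
\]
If $D$ is disjoint from $\cl{At}$, take $A':=At$ and the point $b+t$. Otherwise let $u\in D\cap\cl{At}$. Since $u\notin\cl A$, (E) and Lemma \ref{lem:dcl} give $t=h(u)$ for an $AR$-definable $h$. We have $|x-u|_c\le\rho<|x-a|_c$ for all $a\in\cl A$, so $u\sim_Ax$. By Lemma \ref{lem:P}, $\rv_{|n|}(h(x))=\rv_{|n|}(t)$ and $h(x)\in\cl{Ax}$. So we can take $A':=A$ and the point $b+h(x)$.

For $k>1$, apply this to the projection of $Z$ to the first coordinate, obtaining $A_1$ and a point $t_1\in\cl{A_1x}$. The fiber of $Z$ over $t_1$ is non-empty and, by Lemma \ref{lem:dcl}, $\cL_c(A_1xR)$-definable. Conclude by induction.
\end{proof}

\begin{prop}\label{prop:coars}
If $\cT$ satisfies \textup{(P,E,S)}, then it is $\omega$-\hc-minimal.
\end{prop}

\begin{proof}
Let $A\subset K$ be finite, let $\lambda\le1$ in $\Gamma_c^\times$, and let $X\subset K$ be $\cL_c$-definable over $A\cup\RV^c_1\cup\RV^c_\lambda$. Replacing the imaginary parameters by representatives in $K$, we see that $X$ belongs to an $\cL_c(AR)$-definable family $(W_t)_{t\in K^k}$ in which $W_t$ depends only on $(\rv^c_\lambda(t_1),\dots,\rv^c_\lambda(t_k))$.

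Suppose that no finite $A$-definable set $\lambda$-prepares $X$ with respect to $|\cdot|_c$. By saturation, there are $x\in X$ and $x'\notin X$ with $|x-x'|_c<\lambda|x-a|_c$ for all $a\in\cl A$. Put $\rho:=|x-x'|_c/\lambda$ and
\[
B:=\{u\in K\mid|u-x|_c\le\lambda\rho\},\qquad D:=\{u\in K\mid|u-x|_c\le\rho\}.
\]
Then $D$ is disjoint from $\cl A$, and the $\cL_c(AxR)$-definable set
\[
Z:=\{t\in K^k\mid\emptyset\ne B\cap W_t\ne B\}
\]
is non-empty. By Lemmas \ref{lem:curve} and \ref{lem:dcl}, there are a finite $A'\supset A$ with $D\cap\cl{A'}=\emptyset$ and an $\cL(A'R)$-definable map $h=(h_1,\dots,h_k)\colon K\to K^k$ with $h(x)\in Z$.

Let $u\in B$. For all $a\in\cl{A'}$ we have $|x-u|_c<\lambda|x-a|_c$. In particular $u\sim_{A'}x$, so for each $i$, (S) gives an $a\in\cl{A'}$ with
\[
|h_i(x)-h_i(u)|_c\le|h_i(x)|_c\cdot\frac{|x-u|_c}{|x-a|_c}.
\]
The fraction is less than $\lambda$, so $\rv^c_\lambda(h_i(u))=\rv^c_\lambda(h_i(x))$. Hence $W_{h(u)}=W_{h(x)}$ for all $u\in B$, and
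\[
B\cap W_{h(x)}=B\cap\{u\in K\mid u\in W_{h(u)}\}.
\]
The set in braces is $\cL_c(A'R)$-definable, and $B\subset[x]_{A'}$. By Lemma \ref{lem:resp}, the intersection is empty or equal to $B$. This contradicts $h(x)\in Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
\textbf{(1) implies (2).} This is Proposition \ref{prop:ecc}.

\textbf{(2) implies (5).} Since $\ell\ge1$, $\cT$ is $1$-\hmix-minimal, and Proposition \ref{prop:mix} applies.

\textbf{(5) implies (4).} By Proposition \ref{prop:coars}, $\cT$ is $\omega$-\hc-minimal, and hence $\ell$-\hc-minimal.

\textbf{(4) implies (1).} Take $|\cdot|_c=\nm{\cdot}$.

\textbf{(3) is equivalent to (5).} Combine Propositions \ref{prop:T} and \ref{prop:jac}.
\end{proof}

\section{A question}

\subsection{}
Theorem \ref{thm:main} leaves out the case $\ell=0$. By compactness, $0$-\hmix-minimality is equivalent to (P) holding in all saturated models. So whether it too agrees with the other notions comes down to the following.

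\begin{question}
Suppose that (P) holds in all saturated models of $\cT$. Must (E) and (S) hold as well?
\end{question}

\end{document}
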